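\documentclass[a4paper,12pt,reqno,twoside]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[hmargin=3cm,vmargin=2.5cm]{geometry}
\usepackage{enumitem}

\newcommand{\eps}{\varepsilon}
\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}
\newcommand\cL{{\mathcal L}}
\newcommand\bfC{{\mathbf C}}
\newcommand{\tcD}{{\widetilde{\cD}}}
\newcommand{\tA}{{\tilde A}}
\newcommand{\ta}{{\tilde a}}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Mean field coupled intermittent maps without inducing]
{Convergence of mean field coupled intermittent maps without inducing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    Bahsoun and Korepanov proved that intermittent maps with weak mean field coupling
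    have a stationary density which attracts all densities, and attracts the regular
    ones at a polynomial rate. We give a short, self-contained proof of their theorem.
    Existence, attraction and the rate all come from one inequality, which is proved
    by induction on time from two estimates on a single step of the dynamics.
\end{abstract}

\maketitle

\section{Introduction}

In a mean field coupled system, every particle moves under a map which depends on the
distribution of all the particles. With infinitely many particles, the state is a
probability density $h$, and the map is $T_{\eps h}$, where $\eps$ measures the
interaction. One time step replaces $h$ with
\begin{equation}
    \label{eq:L}
    \cL_\eps h = \cL_{\eps h} h
    , \qquad \text{where} \quad
    (\cL_{\eps h} g)(x) = \sum_{T_{\eps h}(y) = x} \frac{g(y)}{T_{\eps h}'(y)}
    .
\end{equation}
The nonlinear map $\cL_\eps$ is known as the self-consistent transfer operator.

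For expanding maps, this operator was studied by Keller~\cite{K00}, and later by
S\'elley and Tanzi~\cite{ST21} and Galatolo~\cite{G22}, among others.
Bahsoun, Liverani and S\'elley~\cite{BLS23} treated Anosov maps.
Bahsoun and Korepanov~\cite{BK24} treated intermittent maps of Pomeau--Manneville type,
which mix only polynomially. Our purpose is to give a simpler proof of their main
result, \cite[Theorem~2.4]{BK24}.

That result is Theorem~\ref{thm:main} below. We first state what it says about the
model example of~\cite{BK24}. For $\gamma_* \in (0,1)$ and $x \in [0,1]$, put
\begin{equation}
    \label{eq:ex}
    \begin{gathered}
        T_{\eps h}(x) = x + x^{1 + \alpha} + \tau x^2 (1 - x) \mod 1
        , \\
        \alpha = \gamma_* + \eps \int_0^1 h(t) \sin (2 \pi t) \, dt
        , \qquad
        \tau = \eps \int_0^1 h(t) \cos (2 \pi t) \, dt
        .
    \end{gathered}
\end{equation}

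\begin{thm}
    \label{thm:ex}
    There is $\eps_0 > 0$, with $\gamma = \gamma_* + \eps_0 < 1$, such that the
    following holds whenever $|\eps| \leq \eps_0$.
    \begin{enumerate}[label=(\alph*)]
        \item Exactly one probability density $h_\eps$ is fixed by $\cL_\eps$, and
            $\cL_\eps^n h \to h_\eps$ in $L^1$ for all probability densities $h$.
            Further, $h_\eps \in C^\infty(0,1]$, and for suitable constants
            $\int_0^x h_\eps \leq A x^{1 - \gamma}$ and
            $x^\ell |h_\eps^{(\ell)}| \leq a_\ell h_\eps$, $\ell \geq 1$.
        \item If a differentiable probability density $h$ on $(0,1]$ satisfies
            $\int_0^x h \leq \tA x^{1 - \gamma}$ and $x |h'| \leq \ta_1 h$, then
            $\| \cL_\eps^n h - h_\eps \|_{L^1} \leq C n^{1 - 1/\gamma}$,
            with $C = C(\gamma_*, \eps_0, \tA, \ta_1)$.
    \end{enumerate}
\end{thm}

The proof in~\cite{BK24}, the only one we know of, rests on the memory loss theorem of
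Korepanov and Lepp\"anen~\cite[Theorem~3.8]{KL21} for nonstationary compositions.
That theorem is proved by coupling at returns to a reference set and estimating the tail
of the coupling time, an approach developed further in~\cite{KL24}.
It is needed with two different rates, $n^{1 - 1/\gamma}$ and a faster, summable one.
The argument is then completed by the Schauder theorem, a convolution recursion and a
separate treatment of irregular densities.
The cone method of~\cite{LSV99,AHNTV15} is not a substitute: its bound carries an extra
logarithmic factor, and is not summable for $\gamma \geq 1/2$.

We use no return times and no theorem on memory loss. We write the difference of two orbits,
up to an error which does not grow, as $u_n^+ - u_n^-$, where $u_n^\pm$ have a common
integral $m_n$ which is \emph{chosen in advance}, of order $(1 + n/N)^{-(1/\gamma - 1)}$.
To achieve this integral, we subtract the same constant from both functions at every step.
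All that has to be checked is that $u_n^\pm$ remain in a cone of nonnegative functions.
If they have done so up to time $n$, then summing what has entered a neighbourhood of $0$
shows that half of their mass lies outside it. This makes room for the next subtraction,
which is only $O(m_n / N)$. The interaction adds $O(|\eps| m_n)$ to the mass and is
absorbed by the same subtraction.

\begin{rmk}
    Removing a common constant from two regular densities is the usual coupling step,
    see Young~\cite{Y99}, Zweim\"uller~\cite{Z04} and Korepanov, Kosloff and
    Melbourne~\cite{KKM19}. In~\cite{KL21} the coupled masses are already independent of
    the particular density, although they are derived from return times.
    Cones adapted to a neutral fixed point go back to~\cite{LSV99}.
    From~\cite{BK24} we take the proof of Lemma~\ref{lem:inv}, the addition of a multiple
    of $x^{-\gamma}$ to enter a cone, the splitting~\eqref{eq:split}, the use of a
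    convolution bound, and the plan of Section~\ref{sec:ex}.
    Our contribution is the induction in Proposition~\ref{prop:key}.
\end{rmk}

Section~\ref{sec:main} recalls the setting and states the theorem,
Section~\ref{sec:proofs} contains its complete proof,
and Section~\ref{sec:ex} deduces Theorem~\ref{thm:ex}.

\section{Assumptions and results}
\label{sec:main}

Let $T_{\eps h} \colon [0,1] \to [0,1]$ be maps indexed by $|\eps| \leq \eps_*$ and by
probability densities $h$. For each of them, $[0,1]$ is divided, up to endpoints, into
finitely many open intervals, called branches, each of which is mapped increasingly
onto $(0,1)$. On every branch, $T = T_{\eps h}$ and $w = 1 / T'$ obey the following
conditions, with constants common to the whole family.
\begin{enumerate}[label=(\alph*)]
    \item\label{a:r} $T$ is $C^{r+1}$, where $r \geq 2$.
    \item\label{a:exp} $1 + c_\gamma x^\gamma \leq T'(x) \leq C_\gamma$,
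        where $\gamma \in (0,1)$ and $c_\gamma > 0$.
    \item\label{a:w} Put $\chi_\ell(x) = \min \{ x^\ell, \chi_* \}$, where $\chi_* \in (0,1]$.
        For $0 \leq j < \ell \leq r$, every monomial $w_{\ell,j}$ in $w, w', w'', \ldots$
        which occurs in $(w^\ell)^{(\ell - j)}$ satisfies
        \[
            b_\ell \frac{|w_{\ell,j}|}{\chi_j}
            \leq \frac{1}{\chi_\ell \circ T} - \frac{w^\ell}{\chi_\ell}
            , \qquad \text{where } b_\ell > 0
            .
        \]
\end{enumerate}

Given $a_1, \ldots, a_r, A > 0$ and $1 \leq k \leq r$, let $\cD^k$ consist of the positive
$C^{k-1}$ functions $g$ on $(0,1]$ for which $g^{(k-1)}$ is locally Lipschitz and
\[
    |g^{(\ell)}| \leq a_\ell \, g / \chi_\ell
    \quad \text{for } 1 \leq \ell \leq k
    .
\]
Inequalities for derivatives of Lipschitz functions are always meant almost everywhere. Let
\[
    \cD^k_1 = \Bigl\{ g \in \cD^k : \int_0^1 g = 1
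    \ \text{ and } \int_0^x g \leq A x^{1 - \gamma} \text{ for all } x \Bigr\}
    .
\]

\begin{lem}
    \label{lem:inv}
    One can choose $a_1, \ldots, a_r, A$, all as large as desired, so that the sets
    $\cD^k$ and $\cD^k_1$, $1 \leq k \leq r$, contain the function $1$ and are invariant
    under every $\cL_{\eps h}$.
\end{lem}

We prove this in Section~\ref{sec:proofs}. Fix any $a_1, \ldots, a_r, A$ for which the sets
$\cD^k_1$ are nonempty and invariant. The last assumption concerns the interaction.
\begin{enumerate}[label=(\alph*),start=4]
    \item\label{a:int} There are $0 \leq \beta < \min \{ \gamma, 1 - \gamma \}$ and
        $C_\beta > 0$ with the following property. For probability densities $h_0, h_1$ and
        $v \in \cD^2_1$, one can find $\varphi^\pm \in \cD^1_1$ with
        $\varphi^\pm(x) \leq C_\beta x^{-\beta}$ such that
        \[
            \cL_{\eps h_0} v - \cL_{\eps h_1} v = \delta (\varphi^+ - \varphi^-)
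            , \qquad
            0 \leq \delta \leq C_\beta |\eps| \, \| h_0 - h_1 \|_{L^1}
            .
        \]
\end{enumerate}
We write $\bfC$ for the list of all the constants introduced in this section so far.

\begin{thm}
    \label{thm:main}
    There is $\eps_0 > 0$, depending only on $\bfC$, such that for $|\eps| \leq \eps_0$:
    \begin{enumerate}[label=(\alph*)]
        \item\label{main:all} $\cL_\eps$ has a fixed point $h_\eps \in \cD^r_1$, and
            $\| \cL_\eps^n h - h_\eps \|_{L^1} \to 0$ for all probability densities $h$.
        \item\label{main:rate} Define $\tcD^1_1$ in the same way as $\cD^1_1$, but with
            arbitrary constants $\tA, \ta_1$. There is $C = C(\bfC, \tA, \ta_1)$ such that
            \[
                \| \cL_\eps^n h - h_\eps \|_{L^1} \leq C n^{1 - 1/\gamma}
                \quad \text{for all } h \in \tcD^1_1 \text{ and } n \geq 1
                .
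            \]
    \end{enumerate}
\end{thm}

\begin{rmk}
    This contains~\cite[Theorem~2.4]{BK24}, where the rate is stated for the smaller class
    $\tcD^2_1$. We have dropped two hypotheses which we do not need: a separate distortion
    bound, and the case $j = \ell$ of assumption~\ref{a:w}. The sets $\cD^k$ are those
    of~\cite{BK24}, where the bound for $\ell = k$ is written equivalently in terms of
    pointwise Lipschitz constants.
\end{rmk}

\section{Proofs}
\label{sec:proofs}

The operators $\cL_{\eps h}$ are positive, preserve integrals and do not increase the
$L^1$ norm. Values at $x = 1$ are defined by continuity. Throughout, $p = 1/\gamma - 1$.

\subsection{One-step estimates and invariance}

By assumption~\ref{a:exp}, the length of a branch lies in $[1/C_\gamma, 1)$.
So there are at least $2$ and at most $C_\gamma$ branches.
Let $\sigma = \min \{ \chi_*, 1/C_\gamma \} \leq 1/2$.
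All branches but the leftmost lie in $[\sigma, 1]$, and on them
$w \leq \lambda = (1 + c_\gamma \sigma^\gamma)^{-1} < 1$. Put
\[
    \chi(x) = \min \{ x, \sigma \}
    , \qquad
    a = \max \Bigl\{ 3, \, a_1, \, \frac{1 + 1/b_1}{1 - \lambda} \Bigr\}
    ,
\]
and let $\cC$ be the set of integrable, locally Lipschitz functions $u$ on $(0,1]$ with
\[
    \chi |u'| \leq a u
    .
\]
This is a convex cone of nonnegative functions, and it contains $\cD^1_1$.
By Gr\"onwall's inequality,
\begin{equation}
    \label{eq:harnack}
    \sup_{[\xi,1]} u \leq e^{a / \xi} \inf_{[\xi,1]} u
    \qquad \text{for } u \in \cC, \ 0 < \xi \leq \sigma
    .
\end{equation}

The next lemma says that mass away from $0$ allows us to subtract a constant,
and that little mass arrives near $0$.

\begin{lem}
    \label{lem:step}
    Let $u \in \cC$ and $\cL = \cL_{\eps h}$. Put
    $\theta(\xi) = e^{-a/\xi} / (a C_\gamma)$, $c = \gamma c_\gamma / (2 C_\gamma^2)$
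    and $D = 2 C_\gamma e^{a / \sigma}$.
    \begin{enumerate}[label=(\roman*)]
        \item\label{step:sub} If $0 < \xi \leq \sigma$ and
            $0 \leq \kappa \leq \theta(\xi) \int_\xi^1 u$, then $\cL u - \kappa \in \cC$.
        \item\label{step:tail} For $x \in (0,1]$ and $\psi(x) = (x^{-\gamma} + c)^{-1/\gamma}$,
            \[
                \int_0^x \cL u \leq \int_0^{\psi(x)} u + D x \int_0^1 u
                .
            \]
    \end{enumerate}
\end{lem}

\begin{proof}
    \ref{step:sub}
    For a preimage $y$ of $x$, let $\rho = w(y) \chi(x) / \chi(y)$.
    Since $(\cL u)'(x) = \sum_y w(y) (u w)'(y)$ and $|u'| \leq a u / \chi$,
    \[
        \bigl( a \cL u - \chi |(\cL u)'| \bigr)(x)
        \geq \sum_y u(y) w(y) \bigl[ a (1 - \rho) - \chi(x) |w'(y)| \bigr]
        .
    \]
    Assumption~\ref{a:w} with $\ell = 1$, $j = 0$, together with $\chi \leq \chi_1$ and
    $\chi_0 \leq 1$, gives
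    \begin{equation}
        \label{eq:w}
        b_1 \chi(x) |w'(y)| \leq 1 - w(y) \chi_1(x) / \chi_1(y)
        .
    \end{equation}
    On the leftmost branch $y \leq x$. As $\chi_1 / \chi$ is nondecreasing, the right side
    of~\eqref{eq:w} is then at most $1 - \rho$, so the square bracket is nonnegative.
    On the other branches $\rho \leq \lambda$, so the bracket is at least
    $a (1 - \lambda) - 1/b_1 \geq 1$. Hence, by~\eqref{eq:harnack},
    \[
        a \cL u - \chi |(\cL u)'|
        \geq C_\gamma^{-1} \inf_{[\xi,1]} u
        \geq a \theta(\xi) \int_\xi^1 u
        \geq a \kappa
        .
    \]

    \ref{step:tail}
    The preimage of $(0,x)$ in the leftmost branch is an interval $(0,y)$.
    Integrating assumption~\ref{a:exp} gives $x - y \geq c_\gamma y^{1 + \gamma} / 2$ and
    $x \leq C_\gamma y$. Therefore
    $y^{-\gamma} - x^{-\gamma} \geq \gamma x^{-1 - \gamma} (x - y) \geq c$,
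    that is, $y \leq \psi(x)$. In any other branch the preimage has length at most $x$,
    and $u \leq 2 e^{a / \sigma} \int_0^1 u$ there by~\eqref{eq:harnack}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inv}]
    Let $g \in \cD^k$. One branch contributes $f = (w g) \circ T^{-1}$ to $\cL_{\eps h} g$.
    For $\ell \leq k$ we have $f^{(\ell)} = (w G_\ell) \circ T^{-1}$, where $G_0 = g$ and
    $G_{\ell + 1} = (w G_\ell)'$. By induction,
    \[
        G_\ell = w^\ell g^{(\ell)} + \sum_{j < \ell} W_{\ell,j} \, g^{(j)}
        ,
    \]
    where $W_{\ell,j}$ is a universal linear combination of products
    $w^{(i_1)} \cdots w^{(i_\ell)}$ with $i_1 + \cdots + i_\ell = \ell - j$.
    These are the monomials of assumption~\ref{a:w}, so
    \[
        \sum_{j < \ell} \frac{|W_{\ell,j}|}{\chi_j}
        \leq B_\ell \Bigl( \frac{1}{\chi_\ell \circ T} - \frac{w^\ell}{\chi_\ell} \Bigr)
    \]
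    with $B_\ell$ depending only on $\ell$ and $b_\ell$. Set $a_0 = 1$ and choose successively
    $a_\ell \geq B_\ell \max_{j < \ell} a_j$.
    Then $|G_\ell| \leq a_\ell g / (\chi_\ell \circ T)$, which says that $f \in \cD^k$.
    Summing over the branches, $\cL_{\eps h} g \in \cD^k$.

    By convexity, $(1 + c t)^{-p} \leq 1 - c' t$ on $[0,1]$, where $c' = 1 - (1 + c)^{-p}$.
    Hence $\psi(x)^{1 - \gamma} = x^{1 - \gamma} (1 + c x^\gamma)^{-p} \leq x^{1 - \gamma} - c' x$.
    For $g \in \cD^k_1$, Lemma~\ref{lem:step}\ref{step:tail} now gives
    $\int_0^x \cL_{\eps h} g \leq A x^{1 - \gamma} - A c' x + D x$,
    and any $A \geq \max \{ 1, D / c' \}$ will do.
\end{proof}

\subsection{Stability and the fixed point}

Let $\omega(x) = (1 - \gamma) x^{-\gamma}$. For a locally Lipschitz function $z$ on $(0,1]$,
let $\|z\|_*$ be the least $M \in [0, \infty]$ with $|z| + x |z'| \leq M \omega$.

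Put $q = (1 - \beta) / \gamma$. The upper bound on $\beta$ says exactly that
$q > \max \{ 1, p \}$. Let $s$ be the midpoint between these two numbers, and let
\[
    x_k = (1 + c k)^{-1/\gamma}
    , \qquad
    E = (D + 2 C_\beta) c^{-q}
    , \qquad
    S = 2^s \sum_{j \geq 1} j^{-s}
    .
\]
Choose a positive integer $K$, and then $N$, so large that
\begin{equation}
    \label{eq:KN}
    x_K \leq \sigma
    , \qquad
    \frac{2}{(c K)^p} + \frac{E S}{K^{q - s}} \leq \frac12
    , \qquad
    N \geq \max \Bigl\{ K, \frac{2}{\gamma \theta(x_K)} \Bigr\}
    .
\end{equation}
Finally, let $\eps_0 = \min \{ \eps_*, 1 / (3 C_\beta N) \}$.

\begin{prop}
    \label{prop:key}
    Let $|\eps| \leq \eps_0$, let $f$ be a probability density and let $g \in \cD^2_1$.
    If $\|z\|_* < \infty$ and $\int_0^1 z = 0$, then for all $n \geq 0$,
    \begin{equation}
        \label{eq:key}
        \| \cL_\eps^n f - \cL_\eps^n g \|_{L^1}
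        \leq 4 \|z\|_* (1 + n/N)^{-p} + 3 \| f - g - z \|_{L^1}
        .
    \end{equation}
\end{prop}

\begin{proof}
    Write $f_n = \cL_\eps^n f$, $g_n = \cL_\eps^n g \in \cD^2_1$ and $P_n = \cL_{\eps f_n}$.
    Assumption~\ref{a:int} with $v = g_n$ gives
    \begin{equation}
        \label{eq:split}
        f_{n+1} - g_{n+1} = P_n (f_n - g_n) + \delta_n (\varphi_n^+ - \varphi_n^-)
        , \qquad
        0 \leq \delta_n \leq \frac{\| f_n - g_n \|_{L^1}}{3 N}
        .
    \end{equation}
    Let $\eta = \| f - g - z \|_{L^1}$ and $m_n = 2 \|z\|_* (1 + n/N)^{-p} + \eta$. Then
    \begin{equation}
        \label{eq:m}
        m_n \leq m_i \leq \Bigl( \frac{N + n}{N + i} \Bigr)^p m_n
        \qquad \text{for } i \leq n
        .
    \end{equation}
    Define $u_0^+ = m_0 \omega + z$, $u_0^- = m_0 \omega$ and
    \[
        u_{n+1}^\pm = P_n u_n^\pm - \kappa_n + \delta_n \varphi_n^\pm
        , \qquad \text{where} \quad
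        \kappa_n = m_n - m_{n+1} + \delta_n \geq 0
        .
    \]
    Then $\int_0^1 u_n^\pm = m_n$, and by~\eqref{eq:split},
    \[
        f_n - g_n = u_n^+ - u_n^- + P_{n-1} \cdots P_0 (f - g - z)
        .
    \]
    So whenever both $u_n^\pm$ belong to $\cC$,
    \begin{equation}
        \label{eq:dist}
        \| f_n - g_n \|_{L^1} \leq 2 m_n + \eta
        , \qquad \text{and hence} \qquad
        \delta_n \leq m_n / N
        .
    \end{equation}
    The first of these bounds is~\eqref{eq:key}. It remains to show, by induction,
    that $u_n^\pm \in \cC$ for all $n$. The argument is the same for both signs,
    so we omit them.

    Since $|z| + x |z'| \leq m_0 \omega / 2$, we have
    $\frac12 m_0 \omega \leq u_0 \leq \frac32 m_0 \omega$ and
    $x |u_0'| \leq \frac32 m_0 \omega \leq 3 u_0$. Thus $u_0 \in \cC$.

    Suppose that the claim, and with it~\eqref{eq:dist}, holds up to time $n$.
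    We first bound the mass of $u_n$ near $0$. Note that $\psi(x_k) = x_{k+1}$,
    $x_k \leq x_k^{1 - \beta} \leq (c k)^{-q}$ and, as $\beta < 1/2$,
    $\int_0^{x_k} \varphi_i \leq 2 C_\beta x_k^{1 - \beta}$.
    For $i < n$ we have $\kappa_i \geq 0$ and $\delta_i \leq m_i$, so
    Lemma~\ref{lem:step}\ref{step:tail} gives
    \[
        \int_0^{x_k} u_{i+1} \leq \int_0^{x_{k+1}} u_i + E m_i k^{-q}
        \qquad \text{for } k \geq 1
        .
    \]
    Iterating this and using $u_0 \leq 2 m_0 \omega$,
    \[
        \int_0^{x_K} u_n
        \leq \frac{2 m_0}{c^p (K + n)^p} + E \sum_{i=0}^{n-1} \frac{m_i}{(K + n - 1 - i)^q}
        .
    \]
    By~\eqref{eq:m} and $N \geq K$, we have $m_0 \leq (1 + n/K)^p m_n$, so the first term is
    at most $2 (c K)^{-p} m_n$. In the sum, $m_i \leq \bigl( \frac{n+1}{i+1} \bigr)^s m_n$
    by~\eqref{eq:m}, and the denominator is at least $K^{q - s} (n - i)^s$.
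    So the sum is at most
    \[
        \frac{m_n}{K^{q - s}} \sum_{i=0}^{n-1} \Bigl( \frac{n + 1}{(i + 1)(n - i)} \Bigr)^s
        = \frac{m_n}{K^{q - s}} \sum_{i=0}^{n-1} \Bigl( \frac{1}{i + 1} + \frac{1}{n - i} \Bigr)^s
        \leq \frac{S m_n}{K^{q - s}}
        .
    \]
    By~\eqref{eq:KN}, $\int_0^{x_K} u_n \leq m_n / 2$, and therefore
    $\int_{x_K}^1 u_n \geq m_n / 2$.

    On the other hand, $m_{n+1} \geq (1 + 1/N)^{-p} m_n \geq (1 - p/N) m_n$ by~\eqref{eq:m}.
    With~\eqref{eq:dist} and~\eqref{eq:KN}, this yields
    \[
        \kappa_n
        \leq \frac{(p + 1) m_n}{N}
        = \frac{m_n}{\gamma N}
        \leq \theta(x_K) \int_{x_K}^1 u_n
        .
    \]
    By Lemma~\ref{lem:step}\ref{step:sub}, $P_n u_n - \kappa_n \in \cC$.
    Adding $\delta_n \varphi_n \in \cC$, we get $u_{n+1} \in \cC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    We begin with two facts about the classes of densities.
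    First, $\|\cdot\|_*$ is bounded on $\tcD^1_1$, and likewise on $\cD^1_1$.
    Indeed, $h \in \tcD^1_1$ satisfies $x |h'| \leq b h$ with $b = \ta_1 / \chi_*$.
    So $h(x) \leq 2^b h(y)$ for $y \in [x/2, x]$, and averaging over $y$,
    \begin{equation}
        \label{eq:point}
        h(x) \leq 2^{b + 1} \tA x^{-\gamma}
        .
    \end{equation}
    Second, $\cD^r_1$ is closed in $L^1$. By~\eqref{eq:point} and the Arzel\`a--Ascoli theorem,
    a sequence in $\cD^r_1$ which converges in $L^1$ also converges in $C^{r-1}[\xi,1]$ for every
    $\xi > 0$. The defining inequalities pass to the limit, the one for $\ell = r$ in the form
    $|g^{(r-1)}(x) - g^{(r-1)}(y)| \leq \int_y^x a_r g / \chi_r$, $y < x$.
    The limit is positive by~\eqref{eq:harnack}.

    Now fix $g \in \cD^r_1$ and let $g_n = \cL_\eps^n g \in \cD^r_1$.
    Taking $f = g_k$ and $z = g_k - g$ in~\eqref{eq:key} gives
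    $\sup_k \| g_{n+k} - g_n \|_{L^1} = O(n^{-p})$.
    So $g_n$ converges to some $h_\eps \in \cD^r_1$.
    With $z = 0$ and one time step, \eqref{eq:key} gives
    $\| \cL_\eps h_\eps - g_{n+1} \|_{L^1} \leq 3 \| h_\eps - g_n \|_{L^1} \to 0$.
    Thus $\cL_\eps h_\eps = h_\eps$.

    Finally, use~\eqref{eq:key} with $f = h$ and $g = h_\eps$.
    For $h \in \tcD^1_1$, the choice $z = h - h_\eps$ proves part~\ref{main:rate}.
    For an arbitrary probability density $h$, choose $z = \bar h - h_\eps$, where
    $\bar h \in C^1[0,1]$ is a probability density. Then
    \[
        \limsup_{n \to \infty} \| \cL_\eps^n h - h_\eps \|_{L^1} \leq 3 \| h - \bar h \|_{L^1}
        .
    \]
    The right side can be made arbitrarily small, which proves part~\ref{main:all}.
\end{proof}

\section{Example: checking the assumptions}
\label{sec:ex}

This section is needed only for Theorem~\ref{thm:ex}. For the maps~\eqref{eq:ex}, take
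\[
    \beta = \tfrac12 \min \{ \gamma_*, 1 - \gamma_* \}
    , \qquad
    0 < \eps_* \leq \beta / 4
    , \qquad
    \gamma = \gamma_* + \eps_*
    .
\]
Then $\gamma$ lies in the compact interval
$I = [\gamma_*, \gamma_* + \beta/4] \subset (\beta, 1 - \beta)$.
The parameters lie in the square $|\alpha - \gamma_*| \leq \eps_*$, $|\tau| \leq \eps_*$,
on which $\gamma - \beta/2 \leq \alpha \leq \gamma$ and $\alpha - 2 |\tau| \geq \beta$.
Constants implied by $\lesssim$ depend only on $\gamma_*$ and $r$.

\begin{prop}
    \label{prop:ex}
    For every $r \geq 2$, the maps~\eqref{eq:ex} satisfy assumptions~\ref{a:r}--\ref{a:int}
    with $\chi_* = 1$. Apart from $\eps_*$ and $\gamma$, the constants in $\bfC$ can be taken
    to depend only on $\gamma_*$ and $r$.
\end{prop}

\begin{proof}
    Let $F(x) = x + x^{1 + \alpha} + \tau x^2 (1 - x)$. Then $F(0) = 0$, $F(1) = 2$,
    \[
        1 + x^\alpha \leq F' \leq 4
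        \quad \text{and} \quad
        x F' - F = \alpha x^{1 + \alpha} + \tau x^2 (1 - 2x) \geq \beta x^{1 + \alpha}
        .
    \]
    So there are two full branches, and~\ref{a:r}, \ref{a:exp} hold.
    Since $T \leq F \leq x F' \leq 4 x$,
    \[
        \frac{1}{T^\ell} - \frac{w^\ell}{x^\ell}
        \geq \frac{1}{F^\ell} \Bigl( 1 - \frac{F}{x F'} \Bigr)
        \geq \frac{\beta x^{\alpha - \ell}}{4^{\ell + 1}}
        .
    \]
    Also $|w^{(i)}| \lesssim x^{\alpha - i}$ for $1 \leq i \leq r$, so
    $|w_{\ell,j}| / x^j \lesssim x^{\alpha - \ell}$ for $j < \ell$. This gives~\ref{a:w}.
    Choose $a_1, \ldots, a_r, A \geq 3$ as in the proof of Lemma~\ref{lem:inv}.
    The conditions imposed there are continuous in $\gamma$, so one choice serves all
    $\gamma \in I$.

    For~\ref{a:int}, let $\Delta = |\eps| \, \| h_0 - h_1 \|_{L^1}$; we may assume $\Delta > 0$.
    Join the parameters $(\alpha, \tau)$ of $T_{\eps h_0}$ and $T_{\eps h_1}$ by a segment,
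    parametrised affinely by $t \in [0,1]$. Then $|\dot\alpha|, |\dot\tau| \leq \Delta$, and
    \[
        X = \partial_t F = \dot\alpha \, x^{1 + \alpha} \log x + \dot\tau \, x^2 (1 - x)
    \]
    satisfies $|X^{(i)}| \lesssim \Delta x^{1 + \gamma - \beta - i}$ for $i = 0,1,2$,
    because $\alpha \geq \gamma - \beta/2$.
    If $v \in \cD^2_1$, then $|v^{(i)}| \lesssim x^{-\gamma - i}$ by~\eqref{eq:point}.
    So $G = v X w$ satisfies $|G^{(i)}| \lesssim \Delta x^{1 - \beta - i}$ for $i = 0,1,2$.
    An inverse branch $y = y(t,x)$ has $y \geq x/4$, $\partial_x y = w(y)$ and
    $\partial_t y = - (X w)(y)$. Hence
    \[
        \partial_t \bigl[ v(y) \, \partial_x y \bigr]
        = \partial_x \bigl[ v(y) \, \partial_t y \bigr]
        = - (w G')(y)
        .
    \]
    The right side is $O(\Delta x^{-\beta})$, and its derivative in $x$ is
    $O(\Delta x^{-\beta - 1})$. Integrate over $t$ and sum over the two branches.
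    For $z = \cL_{\eps h_0} v - \cL_{\eps h_1} v$ and $\varphi^- = (1 - \beta) x^{-\beta}$
    we obtain $|z| + x |z'| \leq \delta \varphi^- / 2$ with some $0 < \delta \lesssim \Delta$.
    Then $\varphi^+ = \varphi^- + z / \delta$ has integral $1$, and
    \[
        \tfrac12 \varphi^- \leq \varphi^\pm \leq \tfrac32 \varphi^-
        , \qquad
        x |(\varphi^\pm)'| \leq 3 \varphi^\pm
        .
    \]
    Thus $\varphi^\pm \in \cD^1_1$, and~\ref{a:int} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
    Take $r = 2$. By Proposition~\ref{prop:ex} and compactness of $I$, a single pair $K, N$
    satisfies~\eqref{eq:KN} for all $\eps_* \leq \beta / 4$.
    Choose $\eps_* \leq 1 / (3 C_\beta N)$. Then Theorem~\ref{thm:main} holds with
    $\eps_0 = \eps_*$, and gives every assertion except those on higher derivatives.
    For each $r$, the set $\cD^r_1$ provided by Lemma~\ref{lem:inv} is invariant, is closed
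    in $L^1$ and contains $1$. So it contains $h_\eps = \lim_n \cL_\eps^n 1$.
\end{proof}

\end{document}
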